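\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\pD}{{}^p\mathcal{D}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\LAlb}{\operatorname{LAlb}}
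\newcommand{\by}[1]{\xrightarrow{#1}}

\begin{document}

\title{On the derived category of 1-motives over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a perfect field, the derived category of 1-motives up to isogeny embeds into Voevodsky's motives, and Barbieri-Viale and Kahn proved that this embedding has a left adjoint. We extend this picture to every separated scheme $S$ of finite type over a field or over $\Z$. We define an abelian category of perverse 1-motives over $S$ and prove that its bounded derived category is the category of rational motives generated by relative curves. The left adjoint is then supplied by a functor of Pepin Lehalleur. For the usual abelian category of constructible 1-motives, we show that the corresponding statement holds if and only if $\dim S\le 1$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper compares 1-motives with triangulated motives when the ground field is replaced by a scheme of arbitrary dimension.

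Over a perfect field $k$, Deligne's 1-motives up to isogeny form an abelian category $\M(k)\otimes\Q$. By Voevodsky and Orgogozo \cite{Or}, there is a full embedding
\[\Tot^\Q:D^b(\M(k)\otimes\Q)\hookrightarrow \DM^{\rm eff}_{\rm gm}(k,\Q)\]
whose image is generated by the motives of curves. The main theorem of Barbieri-Viale and Kahn \cite[Th.~6.2.1]{BVK} gives it a left adjoint $\LAlb^\Q$. Still over a field, the Albanese functor has been carried to non-geometric motives \cite{ABV}, to integral Galois motives \cite{Vo} and to logarithmic motives \cite{BMS}.

Over a base $S$, Pepin Lehalleur \cite{PL1,PL2} studied the triangulated category generated by relative curves. He constructed an adjoint to its inclusion, and a $t$-structure whose heart is the category of \emph{constructible 1-motives}. Vaish \cite{Va} gave another approach, and Ruimy \cite{Ru2} treated integral coefficients. These works relate the heart to Deligne 1-motives over $S$. As far as we know, the triangulated category itself has not been identified with a derived category for any base of positive dimension.

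Our main result does this for every separated $S$ of finite type over a field or over $\Z$. We define an abelian category ${}^p\M(S)$ of \emph{perverse 1-motives}. It has finite length, and its simple objects correspond to the simple 1-motives over the points of $S$. We obtain a fully faithful functor
\[\Tot:D^b({}^p\M(S))\hookrightarrow \DM^{\rm BM}(S)\]
to the category generated by Borel--Moore motives of $S$-schemes. Its image is generated by relative curves, and it has a left adjoint (Theorem \ref{main} and Corollary \ref{lalb}). For $S=\Spec k$ this is the statement recalled above, which our proof uses at every point of $S$.

One would first expect such a theorem for constructible 1-motives, in view of Nori's theorem on constructible sheaves \cite{No}. We settle this question too: it is true if $\dim S\le1$, and false for \emph{every} $S$ of dimension $\ge2$ (Theorem \ref{ord}).

\subsection*{General assumptions and notations}
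We fix $B$, the spectrum of a field or of $\Z$. A \emph{scheme} is a separated $B$-scheme of finite type, or a separated scheme of finite type over a local ring of one. If a point $x$ lies over $b\in B$, we put
\[\delta(x)=\operatorname{trdeg}(k(x)/k(b))+\dim\overline{\{b\}},\]
and $\delta(X)=\max_{x\in X}\delta(x)$. Thus $\delta(X)=\dim X$ if $X$ is of finite type over $B$. If $y\in\overline{\{x\}}$, its codimension there is $\delta(x)-\delta(y)$. All motives have rational coefficients.

\section*{Outline}

\subsection{The $t$-structure}
Section \ref{s2} constructs the perverse $t$-structure by gluing from points, following \cite{BBD} and \cite{Va}. Its analogue for Artin motives is due to Ruimy \cite{Ru1}.

\subsection{Two vanishing theorems}
In Section \ref{s3} we show that the 1-motivic direct image along \emph{any} open immersion is $t$-exact. In Section \ref{s4} we prove a relative Lefschetz theorem, and deduce that a local scheme carries enough perverse 1-motives. Removing a general hypersurface for this purpose is the idea of Beilinson's basic lemma \cite{Be,No}. In characteristic $p$, the $\ell$-adic realisation is not known to determine the 1-motivic part of a motive (cf.\ \cite[\S17]{BVK}). We therefore arrange to use only regular ample divisors, where the Grothendieck--Lefschetz theorem on Picard groups applies.

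\subsection{The equivalence}
Section \ref{s5} checks Beilinson's effaceability criterion \cite{Be}, first over local schemes and then in general. Section \ref{s6} treats constructible 1-motives.

\subsection{Caveat}
The existence of the adjoint on the triangulated category is Pepin Lehalleur's theorem; what we add is that this category is a derived category. The embedding of \cite{BVK} also has a $\Z[1/p]$-linear version, which we do not extend to a base.

\numberwithin{equation}{subsection}

\section{Relative 1-motives}

\subsection{Motives over a base}\label{rev}
Let $\DM_c(S)$ be the category of constructible rational motives over $S$ \cite[Ch.~14, 15]{CD1}. It comes from a stable $\infty$-category, has the six operations and Verdier duality, and is invariant under finite universal homeomorphisms. We shall use the following properties.
\begin{itemize}
\item \emph{Continuity.} $\DM_c(\Spec\cO_{S,x})$ is the colimit of the $\DM_c(U)$ over the open neighbourhoods $U$ of $x$.
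\item \emph{Purity.} If $i$ is a closed immersion of codimension $c$ between regular schemes, then $i^!\Q\simeq\Q(-c)[-2c]$.
\item For $X$ regular, $\Hom(\Q_X,\Q_X(1)[n])$ is $\cO(X)^*\otimes\Q$ for $n=1$ and $\Pic(X)\otimes\Q$ for $n=2$.
\item For $\ell$ invertible, there is an $\ell$-adic realisation $R_\ell$ compatible with the six operations \cite{Ay}, \cite[\S7.2]{CD2}.
\end{itemize}

Let $\pi:Y\to X$ be a quasi-projective, dominant, generically finite morphism of regular integral schemes. Purity gives $\pi^!\Q\simeq\Q$, hence a \emph{trace} $\pi_!\Q\to\Q$. If $\pi$ is proper, the trace is a split epimorphism: its composite with $\Q\to\pi_*\Q$ is a scalar, which is nonzero at the generic point.

We use de Jong's theorem \cite[Th.~4.1, 8.2]{dJ} in the following form. If $X$ is integral and $U\subset X$ is a dense open subset, there is a projective alteration $Y\to X$, with $Y$ regular, such that the preimage of $X-U$ lies in a strict normal crossing divisor. Over a field $K$, one may take $Y$ smooth over a finite extension of $K$.

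\subsection{The functor $\omega$}
Let $\cC(S)$ be the thick subcategory of $\DM_c(S)$ generated by the $f_!\Q$, for $f:X\to S$ of finite type. Let $\cD(S)\subset\cC(S)$ be generated by those for which $f$ has fibres of dimension $\le1$. By localisation, one may restrict to proper $f$ in both cases. These are the categories of constructible cohomological motives and 1-motives of \cite{PL1}. Clearly $\cD$ is stable under inverse images, and under $f_!$ for $f$ quasi-finite.

\begin{thm}[{\cite[\S1 and Th.~3.21]{PL1}}]\label{PL}
The categories $\cC(S)$ are stable under $f^*$, $f_!$, $f_*$, and under $i^!$ for a closed immersion $i$. The inclusion $\cD(S)\subset\cC(S)$ has a right adjoint $\omega$.
\end{thm}

Let $j:U\to S$ be an open immersion, with closed complement $i:Z\to S$. By adjunction, $\omega$ commutes with $j^*$ and with finite direct images, and we have $\omega j_*\omega=\omega j_*$ and $\omega i^!\omega=\omega i^!$. By continuity, $\omega$ commutes with localisation at a point. Thus $\cD(S)$ is glued from $\cD(U)$ and $\cD(Z)$ in the sense of \cite[1.4.3]{BBD}, with exact triangles
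\begin{gather}
j_!j^*M\to M\to i_*i^*M\by{+1},\label{t1}\\
i_*\omega i^!M\to M\to\omega j_*j^*M\by{+1}.\label{t2}
\end{gather}

For $x\in S$ we write $x^!=x^*i^!$, where $i$ is the inclusion of $\overline{\{x\}}$. We call $x^*M$ the \emph{stalk} and $\omega x^!M$ the \emph{costalk} of $M$ at $x$. The costalks of $E\in\cC(S)$ and of $\omega E$ are the same. For $M\in\cD(S)$, stalk and costalk agree at the generic points of $S$.

\subsection{The case of a field}
Let $K$ be a field, with perfect closure $K^{\rm pf}$. For $f:X\to\Spec K$, put $h(X)=f_*\Q$. Duality identifies $\cC(K)^{\rm op}$ with $\DM^{\rm eff}_{\rm gm}(K^{\rm pf},\Q)$, $\cD(K)^{\rm op}$ with $D^b(\M(K^{\rm pf})\otimes\Q)$, and $\omega$ with $\LAlb^\Q$. We write $\cM(K)$ for the heart of $\cD(K)$, and $H^n$ for the cohomology functors. The following facts are read off from \cite[\S1.3, Prop.~8.2.3, Cor.~9.2.3]{BVK}. In them, $K'$ denotes a finite extension of $K$.
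\begin{enumerate}
\item[(F1)] $\cM(K)$ has finite length and cohomological dimension $\le1$. So every object of $\cD(K)$ is the sum of its shifted cohomology objects.
\item[(F2)] A simple object is a summand of $h(K')$, of $h^1(C)=H^1h(C)$ for a smooth projective $K'$-curve $C$, or of $h(K')(-1)$. Its \emph{weight} is respectively $0$, $1$ or $2$. Every $L\in\cM(K)$ has a subobject $W_0L$ of weight $0$, with quotient of weights $\ge1$. Objects of weight $2$ are injective.
\item[(F3)] For $E\in\cC(K)$, we have $H^n\omega(E(-1))=(W_0H^n\omega E)(-1)$, and $\omega(E(-c))=0$ for $c\ge2$.
\item[(F4)] For $X$ smooth over $K'$, we have $\omega(h(X)(-1))=h(\pi_0(X))(-1)$. If $X$ is also projective, $\omega h(X)$ lies in degrees $0,1,2$. Its cohomology objects are $h(\pi_0(X))$, the dual of the Albanese variety, and $\NS(\bar X)_\Q(-1)$.
\end{enumerate}
The realisation of a simple object is nonzero and lies in degree $0$. Hence $R_\ell$ is $t$-exact on $\cD(K)$ and faithful on $\cM(K)$.

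\subsection{Spreading out}
Let $U$ be regular and integral. Consider morphisms $f:X\to U'\to U$ of regular integral schemes, where $U'\to U$ is a finite universal homeomorphism and $X\to U'$ is smooth and projective of relative dimension $r\le1$. An object of $\cD(U)$ is \emph{elementary} if it is a summand of
\begin{itemize}
\item $f_*\Q$ or $f_*\Q(-1)$, with $r=0$; or
\item the Chow--K\"unneth summand $h^1(X/U)$ of $f_*\Q[1]$, with $r=1$.
\end{itemize}
An iterated extension $L$ of elementary objects will be called \emph{lisse}. It is dualisable, and its stalks lie in degree $0$. If $y\in U$ has codimension $c$, purity gives $y^!L\simeq y^*L(-c)[-2c]$. So by (F3),
\begin{equation}\label{lisse}
\omega y^!L\ \text{ is concentrated in degree } 2c.
\end{equation}

\begin{lemma}\label{spread}
Let $\eta$ be a generic point of a reduced scheme $S$, and let $M\in\cD(S)$. Over a regular affine neighbourhood of $\eta$, $M$ is a finite sum of shifts of lisse objects. Their elementary pieces may be taken with simple stalk at $\eta$.
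\end{lemma}

\begin{proof}
This holds over $\eta$ by (F1) and (F2), taking $K'$ normal over $k(\eta)$. The schemes, projectors and extension classes involved spread out by continuity.
\end{proof}

\section{Perverse 1-motives}\label{s2}

\subsection{The perverse $t$-structure}

\begin{defn}
An object $M\in\cD(S)$ belongs to $\pD^{\le0}$ if $x^*M$ lies in degrees $\le-\delta(x)$ for all $x\in S$. It belongs to $\pD^{\ge0}$ if $\omega x^!M$ lies in degrees $\ge-\delta(x)$ for all $x\in S$. We put $\cP(S)=\pD^{\le0}\cap\pD^{\ge0}$.
\end{defn}

The functors $j^*$, $i_*$ and localisation at a point preserve both conditions. The functors $i^*$ and $j_!$ preserve the first, while $\omega i^!$ and $\omega j_*$ preserve the second.

\begin{propose}\label{tstr}
a) This is a bounded $t$-structure on $\cD(S)$.\\
b) Its heart $\cP(S)$ has finite length. The simple objects correspond to the pairs $(x,L)$, where $x\in S$ and $L$ is an isomorphism class of simple objects of $\cM(k(x))$.
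\end{propose}

\begin{proof}
We may assume $S$ reduced, and we use Noetherian induction.

a) Let $\varphi:M\to N$, with $M\in\pD^{\le0}$ and $N\in\pD^{\ge1}$. It vanishes at a generic point, hence on a nonempty open set $U$. By \eqref{t2} it comes from a map $i^*M\to\omega i^!N$, which is zero by induction.

Now let $M$ be arbitrary, and choose $U$ as in Lemma \ref{spread}. By \eqref{lisse}, $L[\delta(U)]\in\cP(U)$ for every lisse $L$. So $j^*M$ is bounded and has a truncation triangle. By induction, $\cD(Z)$ has a bounded $t$-structure. The construction of \cite[1.4.10]{BBD} uses only these data, and gives a truncation triangle for $M$. Boundedness follows from that of $j^*M$, $i^*M$ and $\omega i^!M$.

b) For $L$ lisse, the inequalities satisfied by $L[\delta(U)]$ are strict at all non-generic points. So $L[\delta(U)]$ has no nonzero subobject or quotient with nowhere dense support, and it is simple if its generic stalk is. By Lemma \ref{spread}, any $P\in\cP(S)$ therefore has finite length on some $U$. Since $\cP(Z)$ has finite length, so has $P$. The simple objects are the intermediate extensions of these $L[\delta(U)]$, for $U$ open in some $\overline{\{x\}}$ \cite[1.4.26]{BBD}. By continuity, such an extension depends only on $x^*L$.
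\end{proof}

\subsection{Statement of the theorem}

\begin{thm}\label{main}
For every scheme $S$, the realisation functor
\[D^b(\cP(S))\to\cD(S)\]
is an equivalence of categories.
\end{thm}

The proof occupies Sections \ref{s3} to \ref{s5}. Let us first put the statement in the homological form of \cite{BVK}.

Suppose $p:S\to B$ of finite type, and let $\DD$ be Verdier duality with respect to $p^!\Q$. The \emph{Borel--Moore motive} of $f:X\to S$ is $M^c(X/S)=\DD f_!\Q$. These motives generate $\DM^{\rm BM}(S):=\DD\,\cC(S)$. We put ${}^p\M(S)=\DD\,\cP(S)$. If $S=B=\Spec k$ with $k$ perfect, these two categories are $\DM^{\rm eff}_{\rm gm}(k,\Q)$ and $\M(k)\otimes\Q$.

\begin{cor}\label{lalb}
The inclusion of ${}^p\M(S)$ extends to a fully faithful triangulated functor
\[\Tot:D^b({}^p\M(S))\to\DM^{\rm BM}(S).\]
Its essential image is the thick subcategory generated by the $M^c(X/S)$ with $X\to S$ of relative dimension $\le1$. It has the left adjoint $\LAlb=\Tot^{-1}\DD\,\omega\,\DD$.
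\end{cor}

\begin{proof}
Apply $\DD$ to Theorems \ref{main} and \ref{PL}.
\end{proof}

\begin{remark}
There is no analogous left adjoint for the homological motives $f_\sharp\Q$ of smooth $S$-schemes, with values in the homological 1-motives $\cD(S)(1)$. Indeed, test such a reflection against objects supported at a closed point $s$: its stalk must be $\LAlb^\Q(X_s)$. By Lemma \ref{spread}, the Picard number of $X_s$ would then be constant on a dense open set. This fails for the square of the Legendre family over $\mathbb{C}$.
\end{remark}

\section{Exactness of direct images}\label{s3}

\subsection{A basic computation}
For $E\in\cC(K)$, the counit $\omega E\to E$ induces maps
\[c^n:R_\ell H^n(\omega E)\to H^n(R_\ell E).\]

\begin{lemma}\label{comp}
Let $g:Y\to S$ be projective, with $Y$ regular. Let $x\in S$ and $E=x^!g_*\Q$, and let $\ell$ be invertible in $k(x)$.\\
a) $\omega E$ lies in degrees $0,1,2$, and $H^2(\omega E)$ has weight $2$. The maps $c^0$ and $c^1$ are bijective, and $c^2$ is injective.\\
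b) If $Y$ is integral and $g(Y)\ne\overline{\{x\}}$, then $c^2$ is bijective.
\end{lemma}

\begin{proof}
We may assume that $Y$ is integral, and that $S$ is local with closed point $x$.

Suppose first that $g(Y)=\{x\}$. Then $E=h(Y)$. By de Jong's theorem and the trace, this is a summand of $h(Y')$ with $Y'$ smooth projective over a finite extension of $k(x)$. So we may replace $Y$ by $Y'$ and use (F4). Murre's projectors \cite{Mu} split off from $h(Y')$ an object of $\cD(k(x))$ whose realisation is the cohomology in degrees $\le1$. Hence $c^0$ and $c^1$ are surjective, and they are bijective by comparing ranks. The image of $c^2$ contains all divisor classes. These span a space whose dimension is the Picard number, so $c^2$ is injective.

Otherwise, the fibre $Y_x$ is nowhere dense in $Y$. Stratify it by regular locally closed subschemes $W$ which become smooth over $k(x)^{\rm pf}$ after reduction. By purity, $E$ is an iterated extension of the $h(W)(-c)[-2c]$, where $c\ge1$ is the codimension of $W$ in $Y$. The terms with $c\ge2$ are killed by $\omega$, and their realisations lie in degrees $\ge4$. The strata with $c=1$ may be taken open in $Y_x$; let $W_1$ be their union. By (F4),
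\[\omega E=h(\pi_0(W_1))(-1)[-2].\]
Its realisation is $\tau_{\le2}R_\ell E$, which proves a) and b) in this case.
\end{proof}

\subsection{An upper bound for costalks}

\begin{lemma}\label{upper}
Let $x\in S$.\\
a) If $f:X\to S$ is of finite type and $\delta(X)\le n$, then $\omega x^!f_!\Q$ lies in degrees $\le n+1-\delta(x)$.\\
b) If $M\in\pD^{\le0}(S)$, then $\omega x^!M$ lies in degrees $\le1-\delta(x)$.
\end{lemma}

\begin{proof}
a) We use induction on $n$. Let $V\subset X$ be a dense open subset, with complement $T$. Since $\delta(T)\le n-1$, both $f_!\Q_T$ and $f_!\Q_T[-1]$ satisfy the required bound. So the statements for $X$ and for $V$ are equivalent.

We may thus assume that $X$ is regular, integral and locally closed in some $\mathbb{P}^N_S$. Choose a regular projective alteration $Y$ of its closure. By the trace, it suffices to treat the preimage of $X$ in $Y$, hence to treat $Y$.

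If $n>\delta(x)$, the bound follows from Lemma \ref{comp} a). If $n\le\delta(x)$, then $Y\times_S\Spec\cO_{S,x}$ is empty, or else $n=\delta(x)$ and it is finite over $k(x)$. The bound is then clear.

b) By \eqref{t1}, Lemma \ref{spread} and Noetherian induction, $M$ is an iterated extension of objects $u_!L[\delta(U)+m]$. Here $u:U\to S$ is an immersion, $L$ is elementary and $m\ge0$. In weights $0$ and $1$, $u_!L[\delta(U)]$ is a summand of some $f_!\Q_X[\delta(X)]$. In weight $2$ it is a summand of some $f_!\Q_X[\delta(X)+1]$, where $X$ is the affine line over a finite $U$-scheme. So a) applies.
\end{proof}

\subsection{The exactness theorem}

\begin{thm}\label{exact}
For every open immersion $j:U\to S$, the functor $\omega j_*$ is $t$-exact. For every closed immersion $i$, the functor $\omega i^!$ sends $\pD^{\le0}$ to $\pD^{\le1}$.
\end{thm}

\begin{proof}
The second assertion follows from the first by \eqref{t2}. For the first, only right exactness is at issue. We may assume $U$ nonempty. By Noetherian induction, the theorem holds for all closed subschemes of $Z=S-U$.

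We claim that if $N\in\cD(Z)$ has $\omega x^!N$ in degrees $\le-\delta(x)$ for all $x$, then $N\in\pD^{\le0}$. Indeed, stalk and costalk agree at a generic point of $Z$. So by Lemma \ref{spread}, $N$ lies in $\pD^{\le0}$ over a nonempty open subset $V\subset Z$. Consider the triangle \eqref{t2} for $V\subset Z$. Its third term lies in $\pD^{\le0}$ by the theorem for $Z$. Its first term satisfies the hypothesis of the claim on $Z-V$. The claim follows by Noetherian induction.

Now let $M\in\pD^{\le0}(U)$. Applying $i^*$ to the triangle \eqref{t2} for $j_!M$ gives
\[i^*\omega j_*M\simeq\omega i^!j_!M[1].\]
By Lemma \ref{upper} b) for $j_!M$, this object satisfies the hypothesis of the claim. Hence $\omega j_*M\in\pD^{\le0}(S)$.
\end{proof}

\section{A Lefschetz theorem}\label{s4}

\subsection{Picard groups}
The following form of the Grothendieck--Lefschetz theorem is well known.

\begin{lemma}\label{GL}
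Let $Y$ be a regular projective scheme of pure dimension $\ge4$ over a field, and let $H\subset Y$ be a regular ample divisor. Then $\Pic(Y)\otimes\Q\to\Pic(H)\otimes\Q$ is surjective.
\end{lemma}

\begin{proof}
By \cite[XII, Cor.~3.6]{SGA2}, the map $\Pic(Y)\to\Pic(mH)$ is bijective as soon as $H^n(mH,\cO(-rmH))=0$ for $n=1,2$ and all $r\ge1$. This holds if $H^n(Y,\cO(-rmH))=0$ for $n\le3$ and $r\ge1$.

In characteristic $0$ we may take $m=1$, by Kodaira vanishing. In characteristic $p$ we may take $m$ large, by Serre duality and Serre vanishing. A power of the Frobenius of $mH$ factors through $H$, so the cokernel of $\Pic(mH)\to\Pic(H)$ is killed by a power of $p$.
\end{proof}

\subsection{The relative statement}

\begin{thm}\label{lef}
Let $g:Y\to S$ be projective, with $Y$ regular and integral. Let $H\subset Y$ be a regular, relatively ample effective divisor. Then
\[\omega g_!\Q_{Y-H}[\delta(Y)]\in\pD^{\ge0}(S).\]
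\end{thm}

\begin{proof}
Fix $x\in S$. Localising, we may assume that $x$ is the closed point of $S$ and that $\ell$ is invertible on $S$. Put $e=\delta(Y)-\delta(x)$, $E_Y=x^!g_*\Q_Y$ and $E_H=x^!g_*\Q_H$. There is an exact triangle
\[x^!g_!\Q_{Y-H}\to E_Y\to E_H\by{+1}.\]
So we must show that
\[r^n:H^n(\omega E_Y)\to H^n(\omega E_H)\]
is injective for $n\le e-1$ and surjective for $n\le e-2$.

The morphism $Y-H\to S$ is affine. By the affine Lefschetz theorem of Artin and Gabber \cite[XV, Th.~1.1.2]{ILO}, the stalk at $x$ of the direct image of $\Q_\ell$ lies in degrees $\le e$. Since $Y-H$ is regular, duality shows that $x^!g_!\Q_{\ell,Y-H}$ lies in degrees $\ge e$. Hence the maps $H^n(R_\ell E_Y)\to H^n(R_\ell E_H)$ have the two required properties.

By Lemma \ref{comp}, all the maps $c^n$ for $E_Y$ and $E_H$ are injective. It follows that $r^n$ is injective for $n\le e-1$. It also follows that $r^n$ is surjective for $n\le e-2$ whenever $c^n$ is bijective for $E_Y$. For $n>2$ the target of $r^n$ is zero.

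By Lemma \ref{comp} again, the only case left is $n=2$, $e\ge4$ and $g(Y)=\{x\}$. Then $Y$ is regular and projective of dimension $e$ over $K=k(x)$, and $E_Y=h(Y)$, $E_H=h(H)$. For $K'/K$ finite separable,
\[\Hom(h(K')(-1)[-2],\omega h(H))=\Hom(h(K')(-1)[-2],h(H))=\Pic(H_{K'})\otimes\Q,\]
and similarly for $Y$. By (F1), this group surjects onto $\Hom(h(K')(-1),H^2\omega h(H))$. Lemma \ref{GL} then shows that every map $h(K')(-1)\to H^2\omega h(H)$ lifts through $r^2$. Since the target has weight $2$, such maps generate it. So $r^2$ is surjective.
\end{proof}

\subsection{Enough perverse 1-motives over a local scheme}

\begin{lemma}\label{bert}
Let $S$ be local and $g:Y\to S$ projective, with $Y$ regular and integral. Put $n=\delta(Y)$, and let $D\subset Y$ be a strict normal crossing divisor. There is a dense open subset $V\subset Y-D$ such that $\omega g_!\Q_V[n]$ and $\omega(g_!\Q_V(-1))[n]$ lie in $\pD^{\ge0}(S)$.
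\end{lemma}

\begin{proof}
Let $D_I$ denote the intersections of components of $D$, with $D_\emptyset=Y$. We first find a relatively ample $H$ which cuts a regular divisor, possibly empty, on every $D_I$. We follow the local Bertini argument of \cite{BM}.

Embed $Y$ in $\mathbb{P}^N_S$, and let $\kappa$ be the residue field of $S$. Partition $Y_{\kappa^{\rm pf}}$ into smooth locally closed strata, compatibly with the $D_I$. There is a form over $\kappa$ whose zero locus is transverse to all strata, and in particular misses those of dimension $0$. This is Bertini's theorem if $\kappa$ is infinite, and \cite[Th.~1.3]{Po} if $\kappa$ is finite. Lift the form to $S$, and let $H\subset Y$ be its zero scheme.

A closed point $y$ of $H\cap D_I$ lies in the special fibre, on a stratum contained in $D_I$. The equation of $H$ is not in the square of the maximal ideal on that stratum. So it is not in the square of the maximal ideal of $\cO_{D_I,y}$. Hence $H\cap D_I$ is a regular divisor on $D_I$.

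Put $V=Y-(D\cup H)$. Then $g_!\Q_V[n]$ is an iterated extension of the $g_!\Q_{D_I-H}[n-|I|]$, and every component of $D_I$ has $\delta=n-|I|$. So Theorem \ref{lef} gives the first assertion. The second follows by applying (F3) to the costalks.
\end{proof}

\begin{propose}\label{basic}
Let $S$ be local, with a generic point $\eta$, and let $N\in\cD(S)$ satisfy $\eta^*\,\pH^0(N)\ne0$. There are an object $P\in\cP(S)$ and a morphism $P\to N$ such that $\eta^*P\to\eta^*\,\pH^0(N)$ is nonzero.
\end{propose}

\begin{proof}
We may assume $S$ reduced. Put $d=\delta(\eta)$. By (F1), a simple subobject of $\eta^*\,\pH^0(N)$ lifts to $\eta^*N$. Spreading out, we obtain an affine neighbourhood $u:U\to S$ of $\eta$, an elementary object $L$ on $U$, and a morphism
\[u_!L[d]\to N\]
which induces this subobject at $\eta$. Let $f:X\to U$ be the morphism defining $L$, of relative dimension $r\le1$, and put $n=d+r$. Then $L[d]$ is a summand of $f_*\Q(-a)[n]$, where $a=1$ in weight $2$ and $a=0$ otherwise.

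Let $\bar X$ be a projective compactification of $X$ over $S$. Choose a regular projective alteration $Y\to\bar X$ and a strict normal crossing divisor $D$ containing the preimage of $\bar X-X$. Let $V\subset Y-D$ be given by Lemma \ref{bert}, and put $G=g_!\Q_V(-a)[n]$. The trace for $V\to X$ gives
\[G\to u_!f_*\Q(-a)[n]\to u_!L[d].\]

This map is surjective on $H^{-d}$ of the stalks at $\eta$. Indeed, up to twist and shift, its first arrow factors at $\eta$ as
\[g_!\Q_{V_\eta}\to h(Y_\eta)\to h(X_\eta).\]
The second of these maps is a split epimorphism. The first is an isomorphism if $r=0$. If $r=1$ it is surjective on $H^1$, since $Y_\eta-V_\eta$ is finite.

We have $\eta^*\omega G=\eta^*G$, because $\dim V_\eta\le1$. Since $\omega G\in\pD^{\ge0}$, the object $P=\pH^0(\omega G)$ maps to $\omega G$. The composite $P\to\omega G\to G\to N$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

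\subsection{Covers}
Consider a stable $\infty$-category $\cD$ with a bounded $t$-structure, of heart $\mathcal A$. A \emph{cover} of $N\in\cD^{\le0}$ is a morphism $P\to N$, with $P\in\mathcal A$, which is surjective on $H^0$. Equivalently, its cone lies in $\cD^{\le-1}$.

\begin{lemma}\label{cover}
Let $N\in\cD^{\le0}$.\\
a) Let $P_1\to N$ be a morphism with $P_1\in\mathcal A$. If its cone has a cover, so has $N$.\\
b) Let $N'\to N$ be surjective on $H^0$, with $N'\in\cD^{\le0}$. If $N'$ has a cover, so has $N$.\\
c) If every object of $\cD^{\le0}$ has a cover, then $D^b(\mathcal A)\to\cD$ is an equivalence.
\end{lemma}

\begin{proof}
a) Let $C$ be the cone and $P_2\to C$ a cover. The fibre $P$ of $P_2\to C\to P_1[1]$ lies in $\mathcal A$. It maps to $N$, with the same cone as $P_2\to C$. Assertion b) is clear.

c) Let $\xi:P\to Q[n]$, with $P,Q\in\mathcal A$ and $n>0$. A cover of the fibre of $\xi$ gives an epimorphism $P'\to P$ which kills $\xi$. This is the effaceability criterion for the realisation functor to be an equivalence \cite[3.1.16]{BBD}, \cite[Lemma 1.4]{Be}.
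\end{proof}

We now show that every $N\in\pD^{\le0}(S)$ has a cover. We first treat all local schemes, then all schemes. In each step we may assume, by Noetherian induction, that the statement holds for all closed subschemes with support $\ne S$. The next lemma is stated under this assumption.

\begin{lemma}\label{generic}
Let $N\in\pD^{\le0}(S)$ and $P_1\in\cP(S)$. Suppose that a morphism $P_1\to N$ is a cover over some nonempty open subset $U$. Then $N$ has a cover.
\end{lemma}

\begin{proof}
By Lemma \ref{cover} a), we may replace $N$ by the cone and assume $j^*N\in\pD^{\le-1}$. Theorem \ref{exact} gives $\omega j_*j^*N\in\pD^{\le-1}$. By \eqref{t2}, the object $i_*\omega i^!N$ then lies in $\pD^{\le0}$, and its map to $N$ is surjective on $\pH^0$. It has a cover by the induction hypothesis. We conclude by Lemma \ref{cover} b).
\end{proof}

\subsection{The local case}
Let $S$ be local, with a generic point $\eta$. We use induction on the length of $\eta^*\,\pH^0(N)$. If it is $0$, then $\pH^0(N)$ vanishes near $\eta$, and Lemma \ref{generic} applies with $P_1=0$. Otherwise, the cone of the morphism of Proposition \ref{basic} has smaller length, and Lemma \ref{cover} a) applies.

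\subsection{The general case}
Let $S$ be arbitrary. Put $T={}^p\tau_{<0}N$, and let $\Sigma(N)$ be the smallest closed subset outside which $T$ vanishes. We use a second Noetherian induction, on $\Sigma(N)$. If $\Sigma(N)$ is empty, $N$ covers itself.

Otherwise, let $x\in\Sigma(N)$. By the local case, $N$ has a cover over $\Spec\cO_{S,x}$. Localisation is $t$-exact. So by continuity, this cover extends to a cover $P_W\to j^*N$ over an open neighbourhood $j:W\to S$ of $x$. Let $i$ be the complementary closed immersion.

Put $P=\pH^0(j_!P_W)$, and consider the composite
\[\xi:P\to\pH^0(N)\to T[1].\]
We have $j^*\xi=0$, because $P_W\to j^*\,\pH^0(N)$ lifts to $j^*N$. By \eqref{t2}, $\xi$ factors through $T'[1]$, where $T'=i_*\omega i^!T$. Since $T\in\pD^{\le-1}$, Theorem \ref{exact} gives $T'\in\pD^{\le0}$. Moreover $T'$ vanishes outside $\Sigma(N)-W$.

Let $N'$ be the fibre of $P\to T'[1]$. Then $N'\in\pD^{\le0}$, and there is a morphism $N'\to N$ lying over $P\to\pH^0(N)$. Outside $\Sigma(N)-W$ we have $N'\simeq P$, so that $\Sigma(N')\subset\Sigma(N)-W$. By the second induction, $N'$ has a cover $P_1\to N'$.

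Over $W$, the map $\pH^0(N')\to\pH^0(N)$ is the epimorphism $P_W\to j^*\,\pH^0(N)$. So $P_1\to N$ is a cover over $W$, and $N$ has a cover by Lemma \ref{generic}. In view of Lemma \ref{cover} c), this proves Theorem \ref{main}.\qed

\section{Comparison with constructible 1-motives}\label{s6}

\subsection{Statement}
By \cite{PL2}, $\cD(S)$ has a bounded $t$-structure for which all stalk functors are $t$-exact. We call it \emph{ordinary}, and all degrees in this section refer to it. Its heart $\cM(S)$, the category of constructible 1-motives, consists of the objects whose stalks lie in degree $0$.

\begin{thm}\label{ord}
Let $S$ be of finite type over $B$. The functor $D^b(\cM(S))\to\cD(S)$ is an equivalence if $\dim S\le1$. It is not fully faithful if $\dim S\ge2$.
\end{thm}

\subsection{The case $\dim S\le 1$}
We may assume $S$ reduced. Let $j:U\to S$ be a dense regular open subset. For $L\in\cM(U)$, write $R^nL$ for the $n$-th cohomology object of $\omega j_*L$. By Theorem \ref{exact}, $R^nL=0$ for $n>1$, so $R^1$ is right exact. We claim that $R^1L=0$ in the following three cases.

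\smallskip
(i) \emph{$L$ is elementary of weight $2$.} We may assume $L=j^*g_*\Q(-1)$, with $g:Y\to S$ finite and $Y$ regular. By purity and (F3), the costalks of $g_*\Q(-1)$ vanish outside $U$. So $\omega j_*L=g_*\Q(-1)$, which lies in degree $0$.

\smallskip
(ii) \emph{$L$ is elementary of weight $1$.} We may assume $L=h^1(X/U)$. Let $g:Y\to S$ be a regular projective model of $X$ \cite{Li}, and let $x\in S-U$. By \eqref{t2}, $x^*\omega j_*j^*g_*\Q$ is the cone of
\[\omega x^!g_*\Q\to h(Y_x).\]
By the proof of Lemma \ref{comp}, the source lies in degree $2$. There, the realisation of this map is the intersection matrix of the components of the geometric fibre. By Zariski's lemma, $H^2$ of the cone therefore has rank equal to the number of connected components of that fibre.

On the other hand, this $H^2$ is the stalk of $R^1h^1(X/U)\oplus R^0h^2(X/U)$. By (i), applied to the Stein factorisation of $g$, the second summand already has that rank. So $R^1L=0$.

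\smallskip
(iii) \emph{$L=A\otimes\mathcal K_t$, with $A$ lisse of weight $0$.} Here $t\in\cO(U)^*$ has nonzero valuation at every point of the normalisation of $S$ lying over $S-U$, and $\mathcal K_t$ is the extension of $\Q(-1)$ by $\Q$ with class $t$. By right exactness and finite direct image, we may assume that $S$ is regular and $A=\Q$. At $x\in S-U$, purity gives $x^*R^1\Q=\Q(-1)$. The boundary map $x^*R^0\Q(-1)\to x^*R^1\Q$ is multiplication by the valuation of $t$, up to sign, as one sees on realisations. So it is surjective, and $R^1\mathcal K_t=0$ by (i).

\smallskip
Now let $N\in\cD^{\le0}(S)$. Choose $U$ such that
\[j^*N=L_0\oplus L[1]\oplus N',\]
with $L_0$ and $L$ lisse and $N'$ in degrees $\le-2$. We may assume that $W_0L$ is lisse and that $L/W_0L$ is an extension of elementary objects of weights $1$ and $2$. Choose a rational function $t$, nonzero on each component, with a zero at every point of the normalisation over $S-U$. Then remove its other zeros and poles from $U$.

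Let $L'$ be the pushout of $L\leftarrow W_0L\to W_0L\otimes\mathcal K_t$. By (i)--(iii), $R^1L'=0$. The class $L'/L\to L[1]$ gives a morphism $j_!(L_0\oplus L'/L)\to N$ whose source lies in $\cM(S)$. Its cone $C$ satisfies $j^*C=L'[1]\oplus N'$, so $\omega j_*j^*C$ lies in degrees $\le-1$.

By \eqref{t2}, $i_*\omega i^!C$ lies in degrees $\le0$ and maps to $C$ surjectively on $H^0$. It is supported on a finite set, so it has a cover by (F1). Lemma \ref{cover} now gives a cover of $N$, and the desired equivalence.

\subsection{The case $\dim S\ge2$}
Let $T\subset S$ be an integral closed subscheme of dimension $2$, with generic point $y$. Let $x$ be a regular closed point of $T$, with parameters $s,t$. Blow up $x$, and then the point $t/s=0$ of the exceptional curve. The fibre over $x$ becomes a union of two projective lines meeting in one point $z$. The functions $t/s$ and $s^2/t$ are parameters at $z$; each vanishes on one line and is a coordinate on the other.

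Let $K'$ be the extension of $k(y)$ defined by
\[w^2-w=t/s+s^2/t.\]
The corresponding double cover is \'etale and split over $z$, and geometrically irreducible over each line. So its fibre over $x$ consists of two curves meeting in two points. Resolving its singularities \cite{Li}, we get a proper morphism $g:Y\to S$ with $Y$ regular and $k(Y)=K'$, such that the dual graph of the geometric fibre over $x$ contains a cycle. Thus $W_0H^1h(Y_x)\ne0$.

Put $J=\omega(g_*\Q(-1))$. The fibres of $g$ are finite near $x$, except over $x$, so $g_*\Q(-1)$ lies in $\cD$ on a punctured neighbourhood of $x$. Applying $\omega$ to the localisation triangle gives $x^*J=\omega(h(Y_x)(-1))$. By (F3), this has nonzero $H^1$. Hence $H^1(J)\ne0$.

On the other hand, let $v\in S$ be a point other than $y$. By the stratification in the proof of Lemma \ref{comp}, $v^!g_*\Q(-1)$ is an extension of objects $E(-c)$ with $E\in\cC(k(v))$ and $c\ge2$. So $\omega v^!J=0$. By \eqref{t2} and continuity, it follows that
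\[\Hom(M,J[n])=\Hom(y^*M,h(K')(-1)[n])\]
for every $M\in\cD(S)$. Since $h(K')(-1)$ is injective by (F2), we get $\Hom(M,J[1])=0$ for all $M\in\cM(S)$.

Suppose that $D^b(\cM(S))\to\cD(S)$ is fully faithful. It is then an equivalence, as the $t$-structure is bounded. So $J$ is represented by a complex of objects of $\cM(S)$. The object $M$ of cocycles in degree $1$ maps to $J[1]$, surjectively onto $H^1(J)\ne0$. This is a contradiction.\qed

\begin{thebibliography}{SGA2}
\bibitem[Ay]{Ay} J. Ayoub, La r\'ealisation \'etale et les op\'erations de Grothendieck, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).
\bibitem[ABV]{ABV} J. Ayoub, L. Barbieri-Viale, 1-motivic sheaves and the Albanese functor, \emph{J. Pure Appl. Algebra} 213 (2009).
\bibitem[BVK]{BVK} L. Barbieri-Viale, B. Kahn, \emph{On the derived category of 1-motives}, Ast\'erisque 381 (2016); arXiv:1009.1900.
\bibitem[Be]{Be} A. Beilinson, On the derived category of perverse sheaves, in Lecture Notes in Math. 1289, Springer, 1987.
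\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BM+]{BM} B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, J. Witaszek, Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic, \emph{Publ. Math. IH\'ES} 138 (2023).
\bibitem[BMS]{BMS} F. Binda, A. Merici, S. Saito, Derived log Albanese sheaves, arXiv:2107.00984.
\bibitem[CD1]{CD1} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem[CD2]{CD2} D.-C. Cisinski, F. D\'eglise, \'Etale motives, \emph{Compos. Math.} 152 (2016).
\bibitem[dJ]{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, \emph{Publ. Math. IH\'ES} 83 (1996).
\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
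\bibitem[Li]{Li} J. Lipman, Desingularization of two-dimensional schemes, \emph{Ann. of Math.} 107 (1978).
\bibitem[Mu]{Mu} J. P. Murre, On the motive of an algebraic surface, \emph{J. Reine Angew. Math.} 409 (1990).
\bibitem[No]{No} M. V. Nori, Constructible sheaves, in \emph{Algebra, arithmetic and geometry (Mumbai, 2000)}, Tata Inst. Fund. Res., 2002.
\bibitem[Or]{Or} F. Orgogozo, Isomotifs de dimension inf\'erieure ou \'egale \`a un, \emph{Manuscripta Math.} 115 (2004).
\bibitem[PL1]{PL1} S. Pepin Lehalleur, Triangulated categories of relative 1-motives, \emph{Adv. Math.} 347 (2019).
\bibitem[PL2]{PL2} S. Pepin Lehalleur, Constructible 1-motives and exactness of realisation functors, \emph{Doc. Math.} 24 (2019).
\bibitem[Po]{Po} B. Poonen, Bertini theorems over finite fields, \emph{Ann. of Math.} 160 (2004).
\bibitem[Ru1]{Ru1} R. Ruimy, Abelian categories of Artin motives with integral coefficients, preprint.
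\bibitem[Ru2]{Ru2} R. Ruimy, Deligne 1-motives with torsion and \'etale motives, arXiv:2506.10637.
\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[Va]{Va} V. Vaish, Punctual gluing of $t$-structures and weight structures, \emph{Manuscripta Math.} 162 (2020).
\bibitem[Vo]{Vo} V. Vologodsky, Some applications of weight structures of Bondarko, arXiv:1102.0579.
\end{thebibliography}

\end{document}
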